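# Vigor, compressibility and Thompson's group V: an elementary proof of the Gardella–Tanner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Tanner proved that an ample groupoid is minimal and purely infinite exactly when its alternating full group is vigorous, and exactly when the germ stabilisers in that group act compressibly. They also showed that the group then contains copies of Thompson's group V with large support. We give a short proof from the definitions, using no C\*-algebras, homology or simplicity theorems. We also give a self-contained proof of their realisation theorem.

## 1. Statements

### Definitions

Let 𝒢 be an ample groupoid whose unit space Ω is locally compact, Hausdorff and infinite. The groupoid itself need not be Hausdorff.

A **move** is a homeomorphism s(B) → r(B) induced by a compact open bisection B. The identity of a compact open set is a move. Moves are closed under composition, inversion, restriction to compact open sets, and finite unions with disjoint domains and disjoint ranges. Write K ≼ U if some move has domain K and range inside U.

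The groupoid is **minimal** if every orbit is dense. It is **purely infinite** if every compact open U admits two moves U → U with disjoint ranges.

A homeomorphism is *supported in* a set if it fixes every point outside that set. Its support, supp g, is the closure of the set of points it moves. The **full group** F(𝒢) consists of the moves of a compact open set onto itself, extended by the identity.

Call moves f₁,…,fₙ with a common nonempty domain K and pairwise disjoint ranges **disjoint copies** of K. A permutation σ ∈ Sym(n) then defines an element of F(𝒢), which sends fᵢ(x) to f_{σ(i)}(x) and fixes all other points. The elements defined by 3-cycles are again called **3-cycles**, and they generate the **alternating group** A(𝒢). This group is normal in F(𝒢), and it contains every even permutation of disjoint copies.

A group Γ ≤ Homeo(Ω) is **vigorous** [BEH] if, for all compact open sets Y₁ ⊊ X and ∅ ≠ Y₂ ⊆ X, some g ∈ Γ supported in X satisfies gY₁ ⊆ Y₂.

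An action of a group H on a space Z is **compressible** [DM] if Z has a base 𝒰 with the following properties.

- **(a)** The support of each g ∈ H lies in a member of 𝒰.
- **(b)** For U₁, U₂ ∈ 𝒰, some g ∈ H satisfies gU₁ ⊆ U₂.
- **(c)** For U₁, U₂, U₃ ∈ 𝒰 such that U₁ and U₂ have disjoint closures, some g ∈ H satisfies gU₁ ∩ U₃ = ∅ and supp g ∩ U₂ = ∅.
- **(d)** The union of any two members of 𝒰 lies in a member of 𝒰.

Finally, Γₓ denotes the subgroup of Γ consisting of the elements that are the identity near x.

### The theorems

**Theorem 1.** *Let A(𝒢) ≤ Γ ≤ F(𝒢). The following are equivalent.*

1. *𝒢 is minimal and purely infinite.*
2. *Γ is vigorous.*
3. *For every x ∈ Ω, the group Γₓ acts compressibly on Ω∖{x}.*

*If these hold, then for every compact open X ⊊ Ω there is an embedding φ: V → A(𝒢) such that every point of X is moved by φ(V).*

The case Γ = A(𝒢), with 𝒢 Hausdorff and essentially principal, is the main theorem of Gardella and Tanner [GT, Theorem A]. The assumption that Ω is infinite is implicit there, since they define A(𝒢) only when all orbits are infinite. Some such assumption is needed, because the one-point groupoid satisfies (2) but not (1).

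Call an ample groupoid **admissible** if it is effective, minimal and purely infinite, and its unit space is a Cantor space. A group of homeomorphisms is **locally closed** if it contains every homeomorphism that agrees near each point with one of its elements.

**Theorem 2.** *Let C be a Cantor space and let Γ ≤ Homeo(C).*

1. *Γ = F(𝒢) for an admissible 𝒢 with unit space C if and only if Γ is vigorous and locally closed.*
2. *Γ = A(𝒢) for an admissible 𝒢 with unit space C if and only if Γ is vigorous and simple.*
3. *An admissible groupoid 𝒢 is determined up to isomorphism by either of the abstract groups F(𝒢) and A(𝒢).*

This is the realisation theorem [GT, Theorem F], with two necessary adjustments of wording explained in Section 4.

### Previous proofs, and what is new

The only earlier proofs of these theorems that I know are those of [GT]; see also Tanner's thesis [T].

For Theorem 1, that paper starts from Matui's comparison result [M1, Proposition 4.11]. It treats Cantor unit spaces first and then reduces the general case to them. Its embedding of V uses:

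- a computation in groupoid homology;
- Matui's construction of homomorphisms between groupoid C\*-algebras [M2, Proposition 5.14];
- the simplicity of the Cuntz algebra 𝒪₂ and of V;
- the equality of A(𝒢) with the commutator subgroup of F(𝒢), deduced from theorems of Matui [M1] and Nekrashevych [N2].

For Theorem 2, it also uses the structure theorem for simple vigorous groups in [BEH] and Rubin's reconstruction theorem [R]. The shortest proof of Rubin's theorem that I know is [BEM].

**Section 2 is a complete proof of Theorem 1 and assumes none of these results.** The equivalences follow the outline of [GT], arranged as one cycle that covers all unit spaces at once. The main saving is in the embedding. The whole list above is replaced by one explicit formula and the observation that a transposition in V is an even permutation of four copies. The Hausdorff and essential principality hypotheses on 𝒢 are not needed.

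Section 3 proves Theorem 2. One commutator calculation replaces both the simplicity theorem and the structure theorem. A direct construction of the conjugating homeomorphism replaces Rubin's theorem.

Several ingredients are known ideas, all proved again below.

- Lemma 3 is Matui's.
- The formula in Section 2.2 is a version for sets of Cuntz's arguments about infinite projections [C].
- Representing V by two isometries goes back to Birget [B] and Nekrashevych [N1]; see [AF] for groupoids.
- Generation of V by transpositions is standard; see [BQ].
- Section 3 uses Higman's double commutator trick [H], a pigeonhole argument of Rubin (see [BEM, Proposition 1.1]), and fragmentation and support-shrinking arguments of the kind used in [BEH].

## 2. Proof of Theorem 1

### 2.1. The equivalences

**Lemma 3.** *Assume (1). If K and U are nonempty compact open sets, then U contains arbitrarily many disjoint copies of K.*

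*Proof.* Choose moves a, b: U → U with disjoint ranges. The sets aⁱbU, for i ≥ 0, are pairwise disjoint. By minimality and compactness, there are a partition K = K₁ ⊔ … ⊔ Kₘ and moves fᵢ: Kᵢ → U. The union f of the moves aⁱbfᵢ is a move K → U. The moves aʲbf, for j ≥ 0, are disjoint copies of K in U. ∎

**(1) ⇒ (2).** Suppose K and U are disjoint nonempty compact open sets. The identity of K and two disjoint copies of K in U define a 3-cycle. It is supported in K ∪ U and carries K into U.

Now take X, Y₁, Y₂ as in the definition of vigor. We may assume Y₁ ≠ ∅. If Y₂ ⊄ Y₁, use one such 3-cycle to carry Y₁ into Y₂∖Y₁. If Y₂ ⊆ Y₁, use one to carry Y₁ into X∖Y₁, and a second to carry X∖Y₁ into Y₂.

**(2) ⇒ (3).** No point x is isolated. Otherwise, take a compact open K ∌ x with at least two points. Vigor in K ∪ {x} would map K injectively into {x}. It follows that Z = Ω∖{x} is not compact.

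Let 𝒰 consist of all nonempty compact open subsets of Z. Condition (d) is clear, and (a) holds because elements of Γₓ have compact support in Z.

Given U₁, U₂, U₃ ∈ 𝒰, noncompactness provides W ∈ 𝒰 disjoint from all three. For (b), use vigor in U₁ ∪ U₂ ∪ W to carry U₁ into U₂. For (c), use vigor in U₁ ∪ W to carry U₁ into W. Both elements have compact support in Z, so they lie in Γₓ.

**(3) ⇒ (1).** Let K be compact open, let x ∉ K, and let U be an open set with U∖{x} ≠ ∅. Take the base 𝒰 given by (3) at x. By compactness and (d), K lies in a member of 𝒰. Some member of 𝒰 lies in U∖{x}. Hence K ≼ U by (b).

Taking K with at least two points and x ∉ K ∪ {y}, we see that no singleton {y} is open. Therefore K ≼ U for every compact open K ≠ Ω and every nonempty open U. This gives minimality.

To obtain two moves K → K with disjoint ranges, split a nonempty compact open K ≠ Ω into two nonempty compact open pieces, and move K into each. If Ω itself is compact, split it into two proper compact open pieces and take the unions of their moves. So 𝒢 is purely infinite. ∎

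### 2.2. The embedding of V

Assume (1). Enlarging X if necessary, assume X ≠ ∅.

**A set that is exactly two copies of itself.** Choose a compact open K ⊋ X. Lemma 3 gives a move t: K → K∖X. Put Y = K∖tK, so that X ⊆ Y. Lemma 3 also gives a move u: K → Y. Define moves s₀, s₁: Y → Y by

$$
s_0=u|_Y,\qquad
s_1=\begin{cases}utu^{-1}&\text{on }uK,\\ \mathrm{id}&\text{on }Y\setminus uK.\end{cases}
$$

Since uK = uY ⊔ utK, the range of s₁ is Y∖uY. Thus

$$Y=s_0Y\sqcup s_1Y.$$

**The action of V.** A *code* is a finite set of binary words such that every infinite binary sequence has exactly one prefix in the set. A code with at least two words contains a pair of *siblings* w0, w1, as one sees by taking a longest word. Replacing this pair by w gives a smaller code.

By definition, an element v ∈ V is given by a *table* of rows (pᵢ, qᵢ), whose two columns list codes. It acts on infinite binary sequences by v(pᵢω) = qᵢω.

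For a word w = w₁…wₖ, put s_w = s_{w₁}⋯s_{wₖ}. By induction on the size of a code, the sets s_wY, with w in the code, partition Y. So we may define φ(v) ∈ F(𝒢), supported in Y, by

$$\varphi(v)(s_{p_i}y)=s_{q_i}y\qquad(y\in Y).$$

Splitting a row (p, q) into (p0, q0) and (p1, q1) does not change this map. Any two tables for v become equal when split until all words in their first columns have one common length. So φ is well defined.

Given two elements of V, split their tables until the output code of the first is the input code of the second. The formula then shows that φ is a homomorphism.

Distinct words give distinct sets s_wY, because incomparable words give disjoint nonempty sets and extending a word gives a proper subset. Hence φ(v) = 1 forces pᵢ = qᵢ for all i, and φ is injective.

**The image lies in A(𝒢).** For distinct words p, q of a code, let (p q) ∈ V exchange the prefixes p and q and fix all other sequences. Then φ((p q)) is a product of two transpositions of the four disjoint copies

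$$s_{p0},\quad s_{q0},\quad s_{p1},\quad s_{q1}.$$

This permutation is even, so φ((p q)) ∈ A(𝒢).

The elements (p q) generate V. Indeed, suppose v has a table with n ≥ 2 rows. Each column contains a pair of siblings. Compose v with a permutation of its output code, which is a product of elements (p q), so that the input siblings go to the output siblings in order. Merging these two rows gives a table with n−1 rows. A one-row table represents the identity, so the claim follows by induction.

Thus φ(V) ≤ A(𝒢). Finally, φ((0 1)) exchanges s₀Y and s₁Y, so it moves every point of Y ⊇ X. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

For Γ ≤ Homeo(C), the groupoid of germs Germ(Γ) is ample and effective. Its moves are the homeomorphisms between clopen sets that agree locally with elements of Γ.

Call a homeomorphism **small** if it is supported in a proper clopen subset of C. To **split** a 3-cycle is to partition the common domain of its three copies into clopen pieces. This writes it as a product of 3-cycles, one for each piece.

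Put [a,b] = aba⁻¹b⁻¹. If a and b are supported in U and hU ∩ U = ∅, then

$$[[a,h],b]=[a,b].\tag{$*$}$$

Indeed, [a,h] = a·ha⁻¹h⁻¹, and the second factor is supported in hU, so it commutes with b.

### 3.1. Existence

**Proposition 4.** *Let Γ be vigorous and generated by small elements. Then every nontrivial normal subgroup N of Γ contains A(Germ(Γ)).*

*Proof.* **Step 1: shrinking supports.** Let g ∈ Γ be supported in a proper clopen set L. Let K ⊆ L and U be clopen, with M = K ∪ gK ⊊ U. Vigor in C∖M gives c ∈ Γ that fixes M pointwise and carries L∖M into U∖M. Then cgc⁻¹ is supported in U and agrees with g on K.

In particular, the germ of a small g ∈ Γ at a point x is realised by an element of Γ supported in any given clopen neighbourhood of {x, gx}. To see this, enlarge L to a proper clopen set containing x, and take K to be a sufficiently small neighbourhood of x.

Any three points lie in a proper clopen set. So a product of two germs of small elements of Γ is again the germ of a small element. Therefore every germ of Γ is the germ of a small element of Γ.

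**Step 2: 3-cycles are commutators.** Let σ be a 3-cycle of Germ(Γ). By Step 1 and splitting, we may assume that σ is the cycle (1 2 3) on copies id|_Y, g|_Y, h|_Y, where g, h ∈ Γ are small and M = Y ∪ gY ∪ hY ≠ C.

Choose disjoint nonempty clopen sets P, Q outside M such that D = M ∪ P ∪ Q ≠ C. Both g and h move every point of Y, so Step 1 applies with K = Y. It gives:

- a ∈ Γ, supported in Y ∪ gY ∪ P and equal to g on Y;
- b ∈ Γ, supported in Y ∪ hY ∪ Q and equal to h on Y.

Let α = (1 2) and β = (1 3) act on the three copies. The maps a and α agree on Y ∪ hY ∪ Q, so aba⁻¹ = αbα. The maps b and β agree on Y ∪ gY, so bαb⁻¹ = βαβ. Hence

$$[a,b]=\alpha\, b\alpha b^{-1}=(\alpha\beta)^2=\sigma.$$

This is the classical calculation for two permutations whose supports meet in one point.

**Step 3.** A nontrivial element of N maps some nonempty clopen set off itself. By vigor, D can be carried into that set. So some conjugate n ∈ N satisfies nD ∩ D = ∅. By (∗), σ = [[a,n],b] ∈ N. ∎

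*Proof of Theorem 2(1).* If 𝒢 is admissible, then F(𝒢) is locally closed by compactness and vigorous by Theorem 1. Conversely, a locally closed Γ equals F(Germ(Γ)). If Γ is also vigorous, then Germ(Γ) is admissible by Theorem 1. ∎

*Proof of Theorem 2(2).* Let 𝒢 be admissible and let Γ = A(𝒢). This group is vigorous by Theorem 1, and splitting shows that it is generated by small 3-cycles. These generators are also 3-cycles of Germ(Γ). By Proposition 4, every nontrivial normal subgroup contains them, so Γ is simple.

Conversely, let Γ be vigorous and simple, and put 𝒢 = Germ(Γ). The small elements of Γ generate a nontrivial normal subgroup, so they generate Γ. Proposition 4 gives A(𝒢) ≤ Γ ≤ F(𝒢). By Theorem 1, 𝒢 is admissible and A(𝒢) ≠ 1. Since A(𝒢) is normal in Γ, it equals Γ. ∎

### 3.2. Uniqueness

Let 𝒢 be admissible. We begin with two reductions.

First, A(𝒢) is the least nontrivial normal subgroup of F(𝒢). Indeed, suppose that an element n of a normal subgroup N maps a nonempty clopen set off itself. For a 3-cycle σ supported in that set, 1 ≠ [σ,n] ∈ N ∩ A(𝒢). Simplicity gives A(𝒢) ≤ N.

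Second, 𝒢 ≅ Germ(A(𝒢)). Being effective, 𝒢 is the groupoid of germs of its moves. A germ with distinct source and range is the germ of a 3-cycle, since Lemma 3 supplies a third copy of a small neighbourhood of the source. Every other germ is a product of two such germs.

It therefore suffices to prove the following. Suppose that one group A acts faithfully on C and C′ as the alternating groups of admissible groupoids 𝒢 and 𝒢′. Then there is an equivariant homeomorphism C′ → C.

For a clopen U ⊆ C, let A_U be generated by the 3-cycles of 𝒢 supported in U. If U ≠ ∅, this is the alternating group of the admissible groupoid 𝒢|_U, so it is infinite and simple. Define the open set

$$U^*=\{z\in C' : z\text{ is moved by some element of }A_U\}.$$

**Claim 1.** *If U ∩ W = ∅, then U\* ∩ W\* = ∅.*

Suppose z lies in both. Its A_W-orbit is infinite, because an infinite simple group has no proper subgroup of finite index. Choose g₁,…,g₅ ∈ A_W, f ∈ A_U and a clopen neighbourhood O ⊆ C′ of z such that the sets gᵢO are pairwise disjoint and fO ∩ O = ∅.

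Take 1 ≠ h ∈ A whose action on C′ is supported in O. Then h does not commute with f. So, acting on C, h moves a point of U, and hence maps some nonempty clopen U₀ ⊆ U off itself. Choose noncommuting a, b ∈ A_{U₀}. By (∗),

$$k=[a,b]=[[a,h],b]\ne1.$$

The last expression shows that, on C′, k is supported in O ∪ aO ∪ bO ∪ baO.

The elements a, b, k commute with every gᵢ. If k moves p ∈ C′, it therefore moves each gᵢ⁻¹p. So for some i ≠ j and some c ∈ {1, a, b, ba}, both gᵢ⁻¹p and gⱼ⁻¹p lie in cO. Then c⁻¹p ∈ gᵢO ∩ gⱼO, a contradiction.

**Claim 2.** *If U ∩ W ≠ ∅, then (U ∪ W)\* = U\* ∪ W\*.*

It is enough to show that A_U and A_W generate A_{U∪W}. Take a 3-cycle supported in U ∪ W. After splitting, we may assume that each of its three copies lies in U or in W, and that together they do not cover U ∩ W. Use Lemma 3 to add disjoint fourth and fifth copies inside U ∩ W. Each cycle (i 4 5), for i = 1, 2, 3, lies in A_U or A_W. These cycles generate Alt(5), which contains (1 2 3).

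**The homeomorphism.** Fix z ∈ C′, and let I be the family of clopen U ⊆ C with z ∉ U\*. By Claim 1, of any two disjoint clopen sets at least one lies in I. Also C ∉ I, since A fixes no point of C′.

The family I is closed under finite unions. Given nonempty U, W ∈ I, choose two disjoint clopen sets that each meet both U and W. One of them, say B, lies in I. Applying Claim 2 twice gives U ∪ B ∪ W ∈ I, and hence U ∪ W ∈ I.

By compactness, some point π(z) ∈ C lies in no member of I. If π(z) ∈ U, then U ∉ I. If π(z) ∉ U, then C∖U ∉ I, so U ∈ I. Thus

$$\pi(z)\in U\iff z\in U^*.$$

This determines π(z) uniquely and shows that π: C′ → C is continuous. The map π is equivariant because (gU)\* = g(U\*).

By symmetry, there is a continuous equivariant map π′: C → C′. By vigor, the stabiliser of a point of C fixes no other point of C. So the equivariant map ππ′ is the identity, and likewise so is π′π. This proves Theorem 2(3). ∎

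## 4. Two remarks on the statements in [GT]

Neither remark is used above.

### Base or subbase

Theorem A of [GT] refers to compressibility in the sense of Dudko and Medynets, who require a base. When the definition is recalled in the body of [GT], it says "subbase". Our proof of (2) ⇒ (3) covers both readings.

*For compact Ω, the implication (3) ⇒ (1) also holds with subbases.* Let 𝒰ₓ be the subbase at x. By (b) and (d), every compact subset of Ω∖{x} can be carried into every member of 𝒰ₓ.

A nonempty closed invariant set missing x would therefore lie in every nonempty open subset of Ω∖{x}, which is absurd. So 𝒢 is minimal. Since Ω is compact and infinite, it has no isolated points.

Fix x. Finite intersections of dense open sets are dense, so some U ∈ 𝒰ₓ is not dense, and it misses a nonempty clopen set W. For every clopen neighbourhood N of x, some g carries Ω∖N into U, and then g⁻¹W ⊆ N. By minimality, W ≼ O for every nonempty open O.

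By minimality again, any clopen K splits into finitely many pieces that are each ≼ W. Sending these into disjoint open subsets of O gives K ≼ O. Hence 𝒢 is purely infinite.

*For noncompact Ω, the subbase version is false.* Let 𝒢 be the disjoint union of two minimal purely infinite groupoids with noncompact unit spaces. The compact open subsets of Ω∖{x} that meet both halves form a subbase. Applying the proof of (2) ⇒ (3) in each half verifies (a)–(d), yet 𝒢 is not minimal.

### The realisation theorem

In the existence statements of [GT, Theorem F], the isomorphism must respect the actions, as it does in Theorem 2. For example, V is abstractly the full group of an admissible groupoid, but its action on C ⊔ C that fixes the second half pointwise is not vigorous.

One must also allow effective groupoids in place of Hausdorff essentially principal ones, which are a special case. The group Homeo(C) is vigorous and locally closed, but its groupoid of germs has nontrivial isotropy at every point. By Theorem 2(3), it has no other admissible realisation.

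For countable Γ, the groupoid Germ(Γ) is essentially principal by Baire's theorem. Indeed, each point with nontrivial isotropy lies on the boundary of the fixed set of some element of Γ.
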